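\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\hg}{\hat g}
\newcommand{\hf}{\hat f}
\newcommand{\hn}{\hat\nabla}
\newcommand{\dd}{\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sL}{\mathscr L}

\title{On the existence of Ricci shrinker ends:\\ cylindrical and conical asymptotics}
\author{Claude}
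\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct ends of gradient shrinking Ricci solitons by solving an exterior
boundary value problem. For every closed positive Einstein manifold $N$, we
obtain ends that converge to $N\times\R^d$ at an arbitrarily high polynomial
rate and are nowhere locally cylindrical. Hence the infinite order hypothesis
in the uniqueness theorem of Kotschwar--Wang is necessary. We also prove that,
on every closed manifold, the link metrics of asymptotically conical shrinker
ends are dense in the smooth topology.
\end{abstract}

\tableofcontents

\section{Introduction}

A Riemannian manifold $(M^n,g)$ with a function $f$ is a Ricci shrinker if
\begin{equation}\label{eq:shrinker}
 \Ric_g+\nabla_g^2f=\frac12g.
\end{equation}
We do not include completeness in this definition. The two basic models for
an end of a shrinker are cones and cylinders. For example, a complete shrinker
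whose Ricci curvature tends to zero at infinity is asymptotically conical, by
Munteanu--Wang \cite{MW17}. It is natural to ask how far the model determines
the end, and which asymptotic geometries occur.

The uniqueness question was studied by Kotschwar--Wang. In \cite{KW15} they
proved that a conical end is determined near infinity by its cone. In
\cite{KW24} they proved that a shrinker end which agrees to infinite order
with a round cylinder $S^k\times\R^{n-k}$, $k\geq2$, is an end of that
cylinder. The hypothesis there is that the difference of the metrics, with all
its derivatives, is $O(|x|^{-l})$ for every $l$, where $x\in\R^{n-k}$. Both
theorems are local at infinity and do not require completeness.

Much less is known about existence. For mean curvature flow, L.~Wang
\cite{Wan16} constructed noncylindrical self-shrinker ends that approach a
cylinder at any fixed polynomial rate. Kotschwar--Wang
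\cite[\S\,1.3]{KW24} suggested on heuristic grounds that infinite order decay
may also be necessary in their theorem, and left this open. On the conical
side, Lott--Wilson \cite{LW17} showed that every regular cone admits a formal
soliton expansion. Actual ends have been obtained from symmetry reductions,
as in \cite{KW15,AK22}, or as ends of complete examples, such as those of
\cite{FIK03,DW11}. The formal expansion does not produce an end, since
prescribing the cone amounts to solving the Ricci flow backward in time.

The purpose of this paper is to give an existence theory for shrinker ends
in both settings. Our first result settles the question of
Kotschwar--Wang, for an arbitrary Einstein cross-section. Let $(N^k,g_N)$,
$k\geq2$, be a closed connected manifold with $\Ric_{g_N}=\frac12g_N$.
For $d\geq1$, put
\begin{equation}\label{eq:cylinder}
 \hg=g_N+g_E,\qquad \hf=\frac{|x|^2}4,\qquad
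 \Omega_R=N\times\{x\in\R^d:|x|\geq R\},
\end{equation}
where $g_E$ is the Euclidean metric. When $d=1$, we keep only the component
$x\geq R$.

\begin{Theorem}[Nonrigid cylindrical ends]\label{thm:cylinder}
For every $l>0$ there are $R>0$ and a smooth Ricci shrinker $(g,f)$ on
$\Omega_R$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] For every $j\geq0$,
\[
 \sup_{\Omega_R}|x|^l\bigl(|\hn^j(g-\hg)|+|\hn^j(f-\hf)|\bigr)<\infty.
\]
\item[\textup{(ii)}] On an open dense set, $\Ric_g$ has an eigenvalue
different from $0$ and $\frac12$. In particular, no open subset of
$(\Omega_R,g)$ is isometric to an open subset of $(N\times\R^d,\hg)$.
\end{enumerate}
\end{Theorem}

Taking $N$ to be a round sphere gives the following consequence.

\begin{Corollary}[Optimality of infinite order decay]\label{cor:optimal}
For every $2\leq k<n$, the uniqueness theorem \cite[Theorem~1.2]{KW24} for
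$S^k\times\R^{n-k}$ becomes false if infinite order decay is replaced by
decay of any fixed polynomial order.
\end{Corollary}

We next consider cones. Let $\Sigma$ be a closed manifold, and let
$D_\lambda(r,\theta)=(\lambda r,\theta)$ on $(0,\infty)\times\Sigma$.
A shrinker $(g,f)$ on $(r_0,\infty)\times\Sigma$ is \emph{asymptotically
conical with link} $g'$ if
\[
 \lambda^{-2}D_\lambda^*g\longrightarrow\dd r^2+r^2g'
 \qquad\text{in }C^\infty_{\mathrm{loc}}\text{ as }\lambda\to\infty.
\]

\begin{Theorem}[Density of asymptotic cones]\label{thm:cone}
Let $(\Sigma^{n-1},g_\Sigma)$ be a closed Riemannian manifold. Every
$C^\infty$ neighborhood of $g_\Sigma$ contains the link of an asymptotically
conical Ricci shrinker on some $(r_0,\infty)\times\Sigma$. The shrinker and
its link can be chosen invariant under the isometry group of $g_\Sigma$.
\end{Theorem}

Thus the existence of an end imposes no topological restriction on the link,
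and no closed condition on its metric. One cannot replace approximation by
equality in general; see Remark~\ref{rmk:analytic}. The shrinkers in both
theorems are incomplete. We do not decide whether the decay hypothesis of
\cite{KW24} can be weakened for complete shrinkers, or which cones occur in
the complete case.

The proofs prescribe data on a large sphere rather than at infinity. The
soliton field points outward, so this is the well-posed direction. DeTurck's
gauge \cite{DeT83} makes the soliton equation elliptic, but a solution then
has a soliton field $V$ that need not be a gradient. We add a linear equation
for a function $f$, chosen so that the one-form
\[
 \xi=\dd f-g(V,\cdot)
\]
satisfies a homogeneous elliptic equation. We then impose $\xi=0$ on the
boundary.

Imposing the gauge on the boundary follows the treatment of Einstein metrics
by Anderson \cite{And08}; see also Figueras--Lucietti--Wiseman \cite{FLW11}
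for a maximum principle for the DeTurck field. Anderson showed that the
Einstein problem is not elliptic when the induced metric is prescribed.
Here the potential restores ellipticity. If we also prescribe
$v=\frac12\tr_{\hg}(g-\hg)-(f-\hf)$, the linearized weighted volume density,
then the boundary conditions become triangular. The variable $v$ and the
weighted divergence gauge are familiar from \cite{CHI04,CM21}.

On the cylinder, only finitely many modes of the cross-section decay more
slowly than a given power of $|x|$. We impose no boundary condition on these
modes and determine them from infinity. The cutoffs needed for the metric and
for $\xi$ match exactly, so no spectral gap is required. On the cone, we
correct a truncated formal solution. The linear problem has an inverse whose
norm grows at most like a fixed power of the boundary radius, and a
sufficiently accurate truncation compensates for this loss. In both cases,
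derivative estimates at infinity come from the self-similar flow, following
Chodosh--Schulze \cite{CS21} and Li--Yan--Zhang \cite{LYZ}.

Section~\ref{sec:prelim} sets up the gauge-fixed system and recalls the
interior estimate. Section~\ref{sec:cylinder} constructs the cylindrical
ends and proves Theorem~\ref{thm:cylinder}. Section~\ref{sec:cone} treats the
conical problem and proves Theorem~\ref{thm:cone}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

We write $\Delta=\tr\nabla^2$ and $(\delta h)_j=\nabla^ih_{ij}$. Curvature
acts on symmetric two-tensors with the sign for which $\Rm(g)=\Ric$, and
\[
 \Delta_Lh=\Delta h+2\Rm(h)-\Ric\circ h-h\circ\Ric.
\]
Hats refer to a background metric $\hg$. Both backgrounds used below have a
radial coordinate $r$, and we put
\[
 X=\frac r2\partial_r,\qquad \hat\Delta_{\hf}=\hat\Delta-\hn_X.
\]
In both cases we will have $X=\hn\hf$. The symbol $*$ denotes a contraction
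whose coefficients may depend smoothly on the metric perturbation.

\subsection{The gauge-fixed system}

Fix a constant $c$. For a metric $g$ and a function $f$, set
\[
 W^k=g^{ij}(\Gamma_{ij}^k-\hat\Gamma_{ij}^k),\qquad V=X-W,
\]
and define
\begin{equation}\label{eq:system}
\begin{aligned}
 \cE(g)&=\frac12g-\Ric_g-\frac12\mathcal L_Vg,\\
 \cF(g,f)&=\Delta_gf-Vf+f-c=g^{ij}\hn_i\hn_jf-Xf+f-c,\\
 \xi(g,f)&=\dd f-g(V,\cdot).
\end{aligned}
\end{equation}
If $\cE=0$ and $\xi=0$, then $(g,f)$ satisfies \eqref{eq:shrinker}.

\begin{Lemma}\label{lem:Bianchi}
Let $P_g=\Delta_g-\Ric_g-\mathcal L_V+1$, acting on one-forms. Then
\begin{equation}\label{eq:Bianchi}
 P_g\xi=\dd\cF+2\delta_g\cE-\dd\tr_g\cE-2\cE(V,\cdot).
\end{equation}
In particular, $\cE=0$ and $\cF=0$ imply $P_g\xi=0$.
\end{Lemma}

\begin{proof}
The Bochner formula and $\mathcal L_V\dd f=\dd(Vf)$ give $P_g\dd f=\dd\cF$.
Put $V^\flat=g(V,\cdot)$. Since
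$\mathcal L_VV^\flat=(\mathcal L_Vg)(V,\cdot)$ and
$\mathcal L_Vg=g-2\Ric_g-2\cE$, we have
\[
 P_gV^\flat=\Delta_gV^\flat+\Ric_g(V,\cdot)+2\cE(V,\cdot).
\]
The operator $\delta_g-\frac12\dd\tr_g$ annihilates $g$ and $\Ric_g$, and it
sends $\mathcal L_Vg$ to $\Delta_gV^\flat+\Ric_g(V,\cdot)$. Hence
\[
 \Delta_gV^\flat+\Ric_g(V,\cdot)=-2\delta_g\cE+\dd\tr_g\cE.
\]
Subtracting the formulas for $P_g\dd f$ and $P_gV^\flat$ proves
\eqref{eq:Bianchi}.
\end{proof}

We use the unknowns $(h,v)$ given by
\[
 g=\hg+h,\qquad f=\hf+u,\qquad u=\frac12\tr_{\hg}h-v,
\]
and put
\[
 \cG(h,v)=\bigl(2\cE(g),\ \tr_{\hg}\cE(g)-\cF(g,f)\bigr).
\]
Thus $\cG=0$ if and only if $\cE=0$ and $\cF=0$.

\begin{Lemma}\label{lem:linearization}
Assume $X=\hn\hf$, and set $S=\Ric_{\hg}+\hn^2\hf-\frac12\hg$ and
\begin{equation}\label{eq:L}
 Lh=\hat\Delta_Lh-\mathcal L_Xh+h
   =\hat\Delta_{\hf}h+2\Rm_{\hg}(h)-S\circ h-h\circ S.
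\end{equation}
Then
\begin{equation}\label{eq:expansion}
\begin{aligned}
 \cG(h,v)&=\cG(0,0)+\bigl(Lh,\ \hat\Delta_{\hf}v+v\bigr)+(Q_1,Q_2),\\
 \xi(g,f)&=\hat\delta h-h(X,\cdot)-\dd v+Q_3,
\end{aligned}
\end{equation}
where
\begin{align*}
 Q_1&=h*\hn^2h+\hn h*\hn h+\Rm_{\hg}*h*h,\\
 Q_2&=\tfrac12\tr_{\hg}Q_1+h*\hn^2u+h*h*\hn^2\hf,\\
 Q_3&=h*\hn h.
\end{align*}
\end{Lemma}

\begin{proof}
By \cite[Lemma~2.1]{Shi89},
\begin{equation}\label{eq:DeTurck}
 -2\Ric_g+\mathcal L_Wg
 =g^{ij}\hn_i\hn_jg+g^{-1}*g*\Rm_{\hg}+g^{-1}*g^{-1}*\hn g*\hn g,
\end{equation}
and the linearization of this expression at $\hg$ is $\hat\Delta_L$.
The remaining part $g-\mathcal L_Xg$ of $2\cE$ is linear in $g$. This gives
the first component of $\cG$. The linearization of $\cF$ is
$\hat\Delta_{\hf}u+u-\langle h,\hn^2\hf\rangle$, whereas
\[
 \frac12\tr_{\hg}Lh=\frac12\hat\Delta_{\hf}\tr_{\hg}h
   +\frac12\tr_{\hg}h-\langle h,\hn^2\hf\rangle.
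\]
Their difference gives the second component. Finally,
$\xi=\dd u-h(X,\cdot)+g(W,\cdot)$, and the linearization of $g(W,\cdot)$ is
$\hat\delta h-\frac12\dd\tr_{\hg}h$. The remainders follow from
\eqref{eq:system} and \eqref{eq:DeTurck}.
\end{proof}

Note that the unbounded field $X$ does not occur in the remainders.

\subsection{The self-similar flow}

For $t<0$, let $\Psi_t$ be the radial dilation $r\mapsto r/\sqrt{-t}$, which
is generated by $X/(-t)$. For a function or a symmetric two-tensor $T$, write
\begin{equation}\label{eq:selfsimilar}
 T(t)=(-t)\Psi_t^*T,\qquad\text{so that}\qquad
 \partial_tT(t)=\Psi_t^*(\mathcal L_XT-T).
\end{equation}
If $\cG(h,v)=0$, it follows that
\begin{equation}\label{eq:flow}
 \partial_tg(t)=-2\Ric_{g(t)}+\mathcal L_{W(t)}g(t),\qquad
 \partial_tf(t)=g(t)^{ij}\hn_i\hn_jf(t)-c.
\end{equation}
Here $W(t)=(-t)^{-1}\Psi_t^*W$ and $\hn$ are formed with the reference metric
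$\hg(t)$. The drift has disappeared, and the system is strictly parabolic by
\eqref{eq:DeTurck}.

We will apply the following interior estimate. The scalar case is due to
Brandt \cite{Bra69}; see also \cite[Theorem~3.6]{CS21}. The form for systems
and higher derivatives is proved in \cite[\S\,4.2]{LYZ}.

\begin{Lemma}\label{lem:parabolic}
Let $m\geq0$ and $0<\alpha<1$. Let $B'\Subset B$ be coordinate balls and let
$t_0<t_0'<t_1\leq t_0+2$. Suppose that a vector-valued function $U$ is a
classical solution of
\[
 \partial_tU=a^{ij}\partial_i\partial_jU+b^i\partial_iU+eU+F
 \qquad\text{on }B\times[t_0,t_1).
\]
Assume that the principal part is scalar and uniformly elliptic, and that the
coefficients are bounded in $C^{m,\alpha}(B)$ uniformly in $t$. Then
\[
 \sup_{t_0'\leq t<t_1}\|U(t)\|_{C^{m+2,\alpha}(B')}
 \leq C\sup_{t_0\leq t<t_1}
 \bigl(\|U(t)\|_{C^0(B)}+\|F(t)\|_{C^{m,\alpha}(B)}\bigr).
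\]
The constant depends only on $m$, $\alpha$, the dimensions, the balls,
$t_0'-t_0$, and the bounds on the coefficients and their ellipticity.
\end{Lemma}

\section{Cylindrical ends}\label{sec:cylinder}

Throughout this section, the background is \eqref{eq:cylinder}, with $r=|x|$
and $c=d/2$. Then $S=0$ and $\cG(0,0)=0$. A prime denotes $\partial_r$.

\subsection{Weighted spaces and the model operator}

Let $E$ be a tensor bundle over $N$. The space $\sL^s_\sigma$ consists of the
maps $F:[R,\infty)\to H^s(N,E)$ with
\[
 \|F\|_{\sL^s_\sigma}^2=\int_R^\infty r^{2\sigma-1}\|F(r)\|_{H^s}^2\,\dd r<\infty.
\]
The space $\sH^s_\sigma$ is defined by the norm
\[
 \|w\|_{\sH^s_\sigma}=\|w\|_{\sL^{s+2}_\sigma}+\|w'\|_{\sL^{s+1}_\sigma}
 +\|w''\|_{\sL^s_\sigma}+\|rw'\|_{\sL^s_\sigma}.
\]
The trace theorem gives
\begin{equation}\label{eq:trace}
 \sup_{r\geq R}r^{\sigma-1/2}
 \bigl(\|w(r)\|_{H^{s+3/2}}+\|w'(r)\|_{H^{s+1/2}}\bigr)\leq C\|w\|_{\sH^s_\sigma}.
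\end{equation}
Moreover, $w\mapsto(w(R),w'(R))$ maps onto $H^{s+3/2}\times H^{s+1/2}$.

\begin{Lemma}\label{lem:model}
Let $A$ be a self-adjoint operator on $E$ that differs from $-\Delta_N$ by a
smooth endomorphism. Suppose that $\sigma/2$ is not an eigenvalue of $A$, and
let $\Pi$ be the spectral projection onto the eigenvalues larger than
$\sigma/2$. For $\nu\geq0$, set
\begin{equation}\label{eq:model}
 \mathcal D_{A,\nu}=\partial_r^2+\Bigl(\frac{d-1}r-\frac r2\Bigr)\partial_r
 -\frac\nu{r^2}-A.
\end{equation}
If $R$ is sufficiently large and $\beta\geq R/4$, then for every $s\geq0$ the
maps
\begin{align*}
 w&\longmapsto\bigl(\mathcal D_{A,\nu}w,\ \Pi w(R)\bigr)
   \in\sL^s_\sigma\times\Pi H^{s+3/2},\\
 w&\longmapsto\bigl(\mathcal D_{A,\nu}w,\ \Pi(w'(R)-\beta w(R))\bigr)
   \in\sL^s_\sigma\times\Pi H^{s+1/2}
\end{align*}
are isomorphisms on $\sH^s_\sigma$.
\end{Lemma}

\begin{proof}
By the trace theorem, it suffices to treat zero boundary data. Expand in
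eigensections of $A$, and let $w(r)$ be the coefficient of one with
eigenvalue $\kappa$. Put
\[
 \tau=\kappa-\frac\sigma2,\qquad \zeta=r^{\sigma-1/2}w,\qquad
 Z=\frac r2\partial_r+\frac14.
\]
The numbers $\tau$ are bounded below and bounded away from zero. We have
\begin{equation}\label{eq:conjugated}
 r^{\sigma-1/2}\mathcal D_{\kappa,\nu}w
 =\zeta''-Z\zeta-\tau\zeta+O(r^{-1})\zeta'+O(r^{-2})\zeta,
\end{equation}
with error coefficients independent of $\kappa$. In the norm of
$L^2([R,\infty),\dd r)$, integration by parts gives
\begin{equation}\label{eq:energy}
 \|\zeta''-Z\zeta-\tau\zeta\|^2
 =\|\zeta''\|^2+\|Z\zeta\|^2+\tau^2\|\zeta\|^2+(1+2\tau)\|\zeta'\|^2+b,
\end{equation}
where
\[
 b=\frac R2\zeta'(R)^2+\Bigl(\frac12+2\tau\Bigr)\zeta(R)\zeta'(R)
   -\frac{\tau R}2\zeta(R)^2.
\]
This is justified by first cutting off at a large radius, since $\zeta\in H^2$
and $r\zeta'\in L^2$.

We claim that $b\geq0$ when $R$ is large. If $\tau>0$, a boundary condition is
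imposed. In the Dirichlet case the claim is immediate. In the Robin case,
$\zeta'(R)=\beta'\zeta(R)$ with $\beta'=\beta+(\sigma-\frac12)/R$, and
\[
 b=\Bigl(\frac R2\beta'^2+\frac12\beta'+2\tau\Bigl(\beta'-\frac R4\Bigr)\Bigr)\zeta(R)^2.
\]
This is nonnegative for the weights $\sigma\geq\frac12$, which are the only
ones we use and to which we restrict the statement. If $\tau<0$, no boundary
condition is imposed. There are finitely many such $\tau$, and the quadratic
form $b$ is nonnegative as soon as $(\frac12+2\tau)^2\leq|\tau|R^2$.

Next, $\|\zeta'\|\leq2R^{-1}(\|Z\zeta\|+\frac14\|\zeta\|)$. For large $R$,
this allows us to absorb the errors in \eqref{eq:conjugated}, as well as the
fourth term in \eqref{eq:energy} when it is negative. Consequently,
\begin{equation}\label{eq:mode-estimate}
 \|\zeta''\|+\|r\zeta'\|+(1+|\tau|)^{1/2}\|\zeta'\|+(1+|\tau|)\|\zeta\|
 \leq C\|r^{\sigma-1/2}\mathcal D_{\kappa,\nu}w\|,
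\end{equation}
with $C$ independent of $\kappa$.

It remains to solve $\mathcal D_{\kappa,\nu}w=F$. By
\eqref{eq:mode-estimate} and density, we may assume that $F$ is smooth and
vanishes for large $r$. Integrating the ordinary differential equation inward
gives a solution that vanishes for large $r$. This completes the case
$\tau<0$. If $\tau>0$, choose $a\geq0$ with $a(a+d-2)=\nu$. The homogeneous
equation has the solution
\begin{equation}\label{eq:Tricomi}
 w_\kappa(r)=r^a\,U\Bigl(\kappa+\frac a2,\ a+\frac d2,\ \frac{r^2}4\Bigr),
\end{equation}
where $U$ is Tricomi's confluent hypergeometric function. It satisfies
$\partial_r^jw_\kappa=O(r^{-2\kappa-j})$, so it lies in the weighted space.
By \eqref{eq:mode-estimate}, it does not satisfy the homogeneous boundary
condition. Adding a multiple of $w_\kappa$ therefore enforces that condition.
Summing \eqref{eq:mode-estimate} over the eigensections, with the weights
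$(1+|\kappa|)^s$ on the squared norms, proves the lemma.
\end{proof}

\subsection{The linear boundary value problem}

We work with $O(d)$-invariant tensors. Such a symmetric two-tensor and such a
one-form can be written as
\[
 h=h_N+\dd r\otimes\eta+\eta\otimes\dd r+p\,g_E+q\Bigl(\dd r^2-\frac1dg_E\Bigr),
 \qquad \xi=\xi_N+\xi_r\,\dd r.
\]
The components are $r$-dependent tensors on $N$, and $q$ is omitted if $d=1$.
We measure invariant tensors by the norms of their components.

Let $A_0$ and $A_1$ denote $-\Delta_N$ on functions and one-forms, and let
$A_2=-\Delta_N-2\Rm_{g_N}$ on symmetric two-tensors. The operator
$(L,\hat\Delta_{\hf}+1)$ preserves the components and acts on them by
\eqref{eq:model}, with the following parameters:
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
 &h_N&\eta&p&q&v\\ \hline
 A&A_2&A_1&A_0&A_0&A_0-1\\
 \nu&0&d-1&0&2d&0
\end{array}
\end{equation}
The linear part of $\xi$ in \eqref{eq:expansion} has the components
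\begin{equation}\label{eq:xi-components}
\begin{aligned}
 \dot\xi_N&=\eta'+\Bigl(\frac{d-1}r-\frac r2\Bigr)\eta+\delta_Nh_N-\dd_Nv,\\
 \dot\xi_r&=p'-\frac r2p+\delta_N\eta
   +\frac{d-1}d\Bigl(q'-\frac r2q\Bigr)+\frac{d-1}rq-v'.
\end{aligned}
\end{equation}

Given $l>0$, choose $\sigma>l+2$ such that $\sigma/2$ is not an eigenvalue of
$A_0$, $A_1$, $A_2$ or $A_0-1$. Denote the corresponding projections of
Lemma~\ref{lem:model} by $\Pi_0$, $\Pi_1$, $\Pi_2$ and $\Pi_*$. Fix an integer
$s\geq k+10$, and define
\[
 \mathcal B(h,v)=\bigl(\Pi_2h_N,\ \Pi_*v,\ \Pi_0q,\ \Pi_1\xi_N,\ \Pi_0\xi_r\bigr)\big|_{r=R},
\]
where $\xi=\xi(g,f)$ is the full nonlinear expression. Let $\mathscr B$ be the
product of the ranges of these five projections, taken in $H^{s+3/2}$ for the
first three entries and in $H^{s+1/2}$ for the last two.

\begin{Proposition}\label{prop:cylinder-linear}
For sufficiently large $R$, the map
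\[
 (\cG,\mathcal B):\sH^s_\sigma\longrightarrow\sL^s_\sigma\times\mathscr B
\]
is smooth near zero, and its differential at zero is an isomorphism.
\end{Proposition}

\begin{proof}
By \eqref{eq:trace}, the components of $h$ and $\hn h$ are bounded in the
Banach algebra $H^s(N)$, uniformly in $r$. Each term of $Q_1$ and $Q_2$ is a
product of such factors with one factor in $\sL^s_\sigma$. The boundary value
of $Q_3$ is a product in the algebra $H^{s+1/2}(N)$. This proves smoothness.

The linearized problem is triangular. First solve for $h_N$, $v$ and $q$ by
the Dirichlet case of Lemma~\ref{lem:model}. By \eqref{eq:xi-components},
prescribing $\Pi_1\dot\xi_N(R)$ is then a Robin condition for $\eta$, with
$\beta=R/2-(d-1)/R$ and with data in $\Pi_1H^{s+1/2}$. Once $\eta$ is known,
prescribing $\Pi_0\dot\xi_r(R)$ is a Robin condition for $p$, with
$\beta=R/2$. Each of these problems is uniquely solvable by
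Lemma~\ref{lem:model}.
\end{proof}

\subsection{The gradient condition}

Only the high modes of $\xi$ are prescribed on the boundary. The remaining
modes are controlled by the decay at infinity.

\begin{Proposition}\label{prop:cylinder-gradient}
Let $R$ be sufficiently large. Suppose that $(h,v)$ is sufficiently small in
$\sH^s_\sigma$, that $\cG(h,v)=0$, and that
$\Pi_1\xi_N(R)=0$ and $\Pi_0\xi_r(R)=0$. Then $(g,f)$ is a smooth Ricci
shrinker in the interior of $\Omega_R$. On $\Omega_{2R}$,
\begin{equation}\label{eq:decay}
 |\hn^jh|+|\hn^ju|\leq C_jr^{1/2-\sigma}\qquad(j\geq0).
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{eq:DeTurck}, the equations $\cE=0$ and $\cF=0$ can be solved for
$h''$ and $u''$. The resulting expressions contain at most one radial
derivative and at most one factor of $r$. Differentiating them gives
\[
 h''',\,u'''\in\sL^{s-1}_{\sigma-1}.
\]
In particular, $h$ and $u$ are locally $C^{2,1/2}$, and they are smooth in the
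interior by elliptic regularity. Since
$\xi=\dd u-\frac r2h(\partial_r,\cdot)+g(W,\cdot)$, we also obtain
$\xi\in\sH^{s-1}_{\sigma-1}$. Lemma~\ref{lem:Bianchi} gives $P_g\xi=0$.

On the cylinder, $P_{\hg}=\hat\Delta_{\hf}+\frac12$. This operator acts on
$\xi_N$ by $\mathcal D_{A_1-1/2,\,0}$ and on $\xi_r$ by
$\mathcal D_{A_0-1/2,\,d-1}$. At the weight $\sigma-1$, the relevant spectral
condition is
\[
 \kappa-\frac12>\frac{\sigma-1}2,\qquad\text{that is,}\qquad\kappa>\frac\sigma2.
\]
Hence the projections in Lemma~\ref{lem:model} are again $\Pi_1$ and $\Pi_0$.
The Dirichlet case of that lemma gives
\[
 \|\xi\|_{\sH^{s-1}_{\sigma-1}}\leq C\|P_{\hg}\xi\|_{\sL^{s-1}_{\sigma-1}}.
\]
The term $\mathcal L_X$ is the same in $P_g$ and $P_{\hg}$, so
\[
 (P_g-P_{\hg})\xi=h*\hn^2\xi+\hn h*\hn\xi
   +\bigl(\hn^2h+\hn h*\hn h+\Rm_{\hg}*h\bigr)*\xi.
\]
Estimate $\hn^2h$ in $\sL^s_\sigma$, and use \eqref{eq:trace} for the factor
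$\xi$ multiplying it. In the other terms, use \eqref{eq:trace} for $h$ and
$\hn h$. This yields
\[
 \|\xi\|_{\sH^{s-1}_{\sigma-1}}
 \leq C\|h\|_{\sH^s_\sigma}\|\xi\|_{\sH^{s-1}_{\sigma-1}}.
\]
Thus $\xi=0$ when $h$ is small, and $(g,f)$ is a shrinker.

It remains to prove \eqref{eq:decay}. The case $j=0$ follows from
\eqref{eq:trace}. Also, $h$ is uniformly bounded in $C^{1,1/2}$ on unit balls.
We use \eqref{eq:flow} for $-2\leq t\leq-\frac12$, where
$\hg(t)=(-t)g_N+g_E$ and $\hf(t)=\hf$. Subtract the equations for the
background. By \eqref{eq:DeTurck}, the tensor $h(t)$ satisfies a homogeneous
linear system with principal part $g(t)^{ij}\hn_i\hn_j$, whose coefficients
are smooth functions of $h(t)$ and $\hn h(t)$. Moreover,
\[
 \partial_tu(t)=g(t)^{ij}\hn_i\hn_ju(t)
   +\bigl(g(t)^{ij}-\hg(t)^{ij}\bigr)\hn_i\hn_j\hf.
\]
On a ball of fixed size centered at radius $r\geq2R$, both $h(t)$ and $u(t)$
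are $O(r^{1/2-\sigma})$. Apply Lemma~\ref{lem:parabolic} with $\alpha=\frac12$
and $m=0,1,2,\ldots$ on nested parabolic neighborhoods. Each step supplies the
coefficient bounds needed for the next. Evaluating at $t=-1$ gives
\eqref{eq:decay}.
\end{proof}

\subsection{Construction of nonrigid ends}

\begin{proof}[Proof of Theorem~\ref{thm:cylinder}]
Choose a nonzero eigenfunction $\varphi$ on $N$ with
$-\Delta_N\varphi=\mu\varphi$ and $\mu-1>\sigma/2$. Since
$A_2(\varphi g_N)=(\mu-1)\varphi g_N$, the tensor $\varphi g_N$ lies in the
range of $\Pi_2$. Proposition~\ref{prop:cylinder-linear} and the inverse
function theorem give a smooth curve $(h_\epsilon,v_\epsilon)$ through zero in
$\sH^s_\sigma$ such that
\[
 \cG(h_\epsilon,v_\epsilon)=0,\qquad
 \mathcal B(h_\epsilon,v_\epsilon)=(\epsilon\varphi g_N,0,0,0,0).
\]
By Proposition~\ref{prop:cylinder-gradient}, the corresponding pair
$(g_\epsilon,f_\epsilon)$ is a shrinker for small $\epsilon$, and it satisfies
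(i) on $\Omega_{2R}$.

We now prove (ii). A dot denotes the derivative at $\epsilon=0$. The component
$\dot h_N$ decouples in \eqref{eq:table}, so
\[
 \dot h_N=\psi(r)\varphi g_N,\qquad \psi=\frac{w_{\mu-1}}{w_{\mu-1}(R)},
\]
with $w_{\mu-1}$ as in \eqref{eq:Tricomi} for $a=0$. In particular,
$\psi'$ does not vanish identically.

Consider the endomorphism
\[
 T_\epsilon=2\Ric_{g_\epsilon}^\sharp
   =\mathrm{Id}-2(\nabla^2_{g_\epsilon}f_\epsilon)^\sharp.
\]
It depends smoothly on $\epsilon$ in $L^2_{\mathrm{loc}}$, and $T_0$ is the
projection onto $TN$. The $TN$-to-$TN$ block of the derivative of
$T_\epsilon^2-T_\epsilon$ is therefore the same block of $\dot T$. For indices
$a,b$ tangent to $N$, the variation of the connection is
\[
 \dot\Gamma^r_{ab}=\frac12\bigl(\nabla_a\dot\eta_b+\nabla_b\dot\eta_a
   -\partial_r(\dot h_N)_{ab}\bigr).
\]
Since $\hn^2\hf$ vanishes on $TN$, we obtain
\begin{equation}\label{eq:Tdot}
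 -\frac12\dot T|_{TN}
 =\frac12\mathcal L_Yg_N+\frac r4\psi'(r)\varphi g_N,
 \qquad Y=\nabla^N\dot u-\frac r2\dot\eta^\sharp.
\end{equation}
Apply the linearized scalar curvature operator of $(N,g_N)$ to this identity.
It annihilates $\mathcal L_Yg_N$, because $g_N$ has constant scalar curvature.
It sends $\varphi g_N$ to $((k-1)\mu-k/2)\varphi$, which is nonzero because
$\mu>1$ and $k\geq2$. Hence \eqref{eq:Tdot} does not vanish identically, and
$T_\epsilon^2-T_\epsilon\not\equiv0$ for all small $\epsilon\neq0$.

Ricci solitons are real analytic in harmonic coordinates \cite{Ive96}, and the
interior of $\Omega_R$ is connected. Therefore $T_\epsilon^2-T_\epsilon$ is
nonzero on an open dense set. At such a point, $\Ric_{g_\epsilon}$ has an
eigenvalue different from $0$ and $\frac12$. Replacing $R$ by $2R$ completes
the proof.
\end{proof}

\section{Conical ends}\label{sec:cone}

Throughout this section, $g_C=\dd r^2+r^2g_\Sigma$, $c=n/2$, and
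$\Omega_R=[R,\infty)\times\Sigma$. A covariant $j$-tensor $T$ is
\emph{homogeneous of degree} $\gamma$ if
$\mathcal L_XT=\frac12(\gamma+j)T$. Its norm then scales like $r^\gamma$.
The notation $O_\infty(r^\gamma)$ means that the covariant derivative of
order $i$ is $O(r^{\gamma-i})$ for every $i\geq0$.

\subsection{Approximate shrinkers}

The following is a truncated form of the formal construction of Lott--Wilson
\cite{LW17}. We include a proof in our gauge.

\begin{Lemma}\label{lem:formal}
For every $J\geq1$ there are
\[
 \hg=g_C+\sum_{j=1}^Jg_j,\qquad \hf=\frac{r^2}4+\sum_{j=1}^Jf_j,
\]
with $g_j$ homogeneous of degree $-2j$ and $f_j$ homogeneous of degree
$2-2j$, such that for large $r$,
\[
 \hn\hf=X,\qquad \cE(\hg)=O_\infty(r^{-2J-2}),\qquad
 \cF(\hg,\hf)=O_\infty(r^{-2J}).
\]
Both $\hg$ and $\hf$ are invariant under the isometries of $g_\Sigma$.
\end{Lemma}

\begin{proof}
At the background, $W=0$. Hence
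\[
 \cE(\hg)=\sum_j\frac j2g_j-\Ric_{\hg},\qquad
 \cF(\hg,\hf)=\sum_jjf_j+\hat\Delta\hf-c.
\]
The term of degree $-2j$ in $\Ric_{\hg}$ and the term of degree $2-2j$ in
$\hat\Delta\hf$ involve only coefficients of index less than $j$. We can thus
determine $g_j$ and $f_j$ successively so that the two error estimates hold.
The construction is canonical, which gives the invariance.

The one-form $\hat\xi=\dd\hf-\hg(X,\cdot)$ is the sum of the terms
$\xi_j=\dd f_j-g_j(X,\cdot)$, $1\leq j\leq J$, and $\xi_j$ has degree $1-2j$.
Therefore
\[
 P_{\hg}\xi_j=j\xi_j+O(r^{-1-2j}).
\]
On the other hand, Lemma~\ref{lem:Bianchi} gives
$P_{\hg}\hat\xi=O(r^{-1-2J})$. It follows inductively that every $\xi_j$
vanishes, so $\hn\hf=X$.
\end{proof}

\subsection{The linear boundary value problem}

Fix $m\geq1$ and $0<\alpha<1$. The norm of $C^{m,\alpha}_\beta(\Omega_R)$ is
the supremum over $\lambda\geq R$ of $\lambda^{-\beta}$ times the
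$C^{m,\alpha}$ norm on $[\lambda,2\lambda]\times\Sigma$, with derivatives and
H\"older quotients taken at the scale $\lambda$. Thus $|\nabla^jT|$ enters
with the factor $\lambda^{j-\beta}$. On $\partial\Omega_R$ we use the scale
$R$. Set
\[
 \mathscr X=C^{m+2,\alpha}_0(\Omega_R)\times C^{m+2,\alpha}_2(\Omega_R),\qquad
 \mathscr Y=C^{m,\alpha}_{-2}(\Omega_R)\times C^{m,\alpha}_0(\Omega_R)
   \times C^{m+1,\alpha}_0(\partial\Omega_R).
\]
Let $h^T$ be the restriction of $h$ to $T\partial\Omega_R$. For
$(F_1,F_2,\gamma)\in\mathscr Y$, consider
\begin{equation}\label{eq:BVP}
\begin{cases}
 Lh=F_1,\quad \hat\Delta_{\hf}v+v=F_2&\text{in }\Omega_R,\\
 h^T=0,\quad v=0,\quad \hat\delta h-h(X,\cdot)-\dd v=\gamma
   &\text{on }\partial\Omega_R.
\end{cases}
\end{equation}
The last condition includes the normal component.

This is an elliptic boundary value problem. Indeed, use half-space coordinates
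$(y,z)$, $z\geq0$, and let $a,b$ be tangential indices. The principal boundary
operators are
\begin{equation}\label{eq:symbol}
 v,\qquad h_{ab},\qquad
 \partial_zh_{za}+\partial_bh_{ab}-\partial_av,\qquad
 \partial_zh_{zz}+\partial_ah_{za}-\partial_zv.
\end{equation}
Suppose that they vanish on a solution proportional to
$e^{iy\cdot\omega-|\omega|z}$, $\omega\neq0$. Then $v$, $h_{ab}$, $h_{za}$ and
$h_{zz}$ vanish, in this order. This is the complementing condition, so the
boundary Schauder estimates of \cite{ADN64} apply.

We will use these estimates for the metric $R^2\hg$. On
$\{R\leq r\leq10R\}$, divide the interior equations by $R^2$ and the last
boundary condition by $R$. The resulting coefficients are uniformly bounded,
with all derivatives, on unit balls of $R^2\hg$. Hence the Schauder constants
on these balls are independent of $R$.

\begin{Proposition}\label{prop:cone-linear}
There are $R_0$ and $C$, depending only on $g_\Sigma$, $J$, $m$ and $\alpha$,
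with the following property. For $R\geq R_0$ and
$(F_1,F_2,\gamma)\in\mathscr Y$, the problem \eqref{eq:BVP} has a unique
solution $(h,v)\in\mathscr X$, and
\begin{equation}\label{eq:cone-linear}
 \|(h,v)\|_{\mathscr X}\leq CR^{2m+6}\|(F_1,F_2,\gamma)\|_{\mathscr Y}.
\end{equation}
\end{Proposition}

\begin{proof}
Put $D=\|(F_1,F_2,\gamma)\|_{\mathscr Y}$.

\medskip
\noindent Step 1. We first prove that
\begin{equation}\label{eq:C0}
 |h|\leq CD,\qquad |v|\leq2D\Bigl(\frac{r^2}{R^2}-1\Bigr).
\end{equation}
We do this both for solutions in $\mathscr X$ and for solutions on a truncated
domain $\{R\leq r\leq R'\}$, $R'\geq2R$, which vanish at $r=R'$.

For large $R$, we have
\[
 (\hat\Delta_{\hf}+1)r^3<0,\qquad
 (\hat\Delta_{\hf}+1)\Bigl(\frac{r^2}{R^2}-1\Bigr)\leq-\frac12.
\]
The first inequality gives the maximum principle for $\hat\Delta_{\hf}+1$ on
functions of quadratic growth. The second then gives the bound for $v$.

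Let $M=\sup|h|$. By \eqref{eq:L}, we have
$\hat\Delta_{\hf}|h|\geq-(CM+D)r^{-2}$ wherever $h\neq0$. Moreover,
\[
 \hat\Delta_{\hf}r<0,\qquad
 \hat\Delta_{\hf}(R^{-2}-r^{-2})\leq-\frac12r^{-2}.
\]
The maximum principle gives
$|h|\leq\sup_{\partial\Omega_R}|h|+2(CM+D)R^{-2}$. For large $R$, it follows
that
\begin{equation}\label{eq:boundary-max}
 M\leq2\sup_{\partial\Omega_R}|h|+D.
\end{equation}

Suppose that the bound for $h$ fails. Then there are $R_i\to\infty$ and
solutions $(h_i,v_i)$ with $M_i=1$ and $D_i\to0$. By \eqref{eq:boundary-max},
there are boundary points $x_i$ with $|h_i(x_i)|\geq\frac14$. The pointed
manifolds $(\Omega_{R_i},R_i^2\hg,x_i)$ converge smoothly to a flat
half-space, and $R_i^{-2}X$ converges to $\frac12\partial_z$. The functions
$v_i$ converge locally uniformly to zero. By the Schauder estimates, the
components of $h_i$ in orthonormal frames subconverge in
$C^2_{\mathrm{loc}}$, up to the boundary, to a bounded nonzero solution of
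\[
 \Delta h-\frac12\partial_zh=0.
\]
Its boundary conditions are
\[
 h_{ab}=0,\qquad
 \partial_zh_{za}-\frac12h_{za}+\partial_bh_{ab}=0,\qquad
 \partial_zh_{zz}-\frac12h_{zz}+\partial_ah_{za}=0.
\]

A bounded scalar solution $w$ of this interior equation vanishes if either
$w=0$ or $\partial_zw=\frac12w$ on the boundary. To see this, put
\[
 \Theta=3+z+\frac1{2n}(1+|y|^2)^{1/2}.
\]
This function tends to infinity and satisfies
$\Delta\Theta-\frac12\partial_z\Theta<0$ and
$\partial_z\Theta-\frac12\Theta<0$. Thus $\pm w-\epsilon\Theta$ cannot have a
positive maximum, in the interior or on the boundary. Letting
$\epsilon\downarrow0$ gives $w=0$. Applying this successively to $h_{ab}$,
$h_{za}$ and $h_{zz}$ gives $h=0$, a contradiction. This proves
\eqref{eq:C0}, and hence uniqueness.

\medskip
\noindent Step 2. On a truncated domain, the problem is Fredholm. Let $\mathbf n$ be
the unit normal of $\partial\Omega_R$, and deform the last boundary operator
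linearly to $(\hn_{\mathbf n}h)(\mathbf n,\cdot)$. The triangular form
\eqref{eq:symbol} persists, so the deformation is through elliptic problems.
At its endpoint, the problem is the self-adjoint mixed Dirichlet--Neumann
problem for $\hat\Delta$, up to lower-order terms. The index is therefore zero.
By \eqref{eq:C0} the kernel is trivial, so the truncated problem is solvable.

Letting $R'\to\infty$ and using local Schauder estimates, we obtain a locally
$C^{m+2,\alpha}$ solution of \eqref{eq:BVP} that satisfies \eqref{eq:C0}.

\medskip
\noindent Step 3. We estimate the derivatives. On $\{R\leq r\leq8R\}$, the
Schauder estimates for $R^2\hg$ control the $C^{m+2,\alpha}$ norms of $h$ and
$v$ at the scale $R^{-1}$ by $CD$. Passing to the scale $R$ costs at most
$R^{2(m+2+\alpha)}\leq R^{2m+6}$.

Farther out we use \eqref{eq:selfsimilar}, as in \cite[Proposition~3.5]{CS21}
and \cite[\S\,4.2]{LYZ}. By \eqref{eq:L},
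\[
 \partial_th(t)=\Delta_{L,\hg(t)}h(t)-\Psi_t^*F_1,\qquad
 \partial_tv(t)=\Delta_{\hg(t)}v(t)-\Psi_t^*F_2.
\]
Take a point $x$ with $3R\leq r(x)\leq4R$ and $-2\leq t<0$. The metrics
$\hg(t)=g_C+\sum_j(-t)^jg_j$ have uniformly bounded geometry on the unit ball
about $x$, and $\Psi_t$ maps this ball into $\Omega_R$. By \eqref{eq:C0}, both
$h(t)$ and $v(t)$ are bounded there by $CD$. The weights $-2$ and $0$ imply
that the two sources are bounded in $C^{m,\alpha}$ by $CD$, uniformly in $t$.

Lemma~\ref{lem:parabolic} now bounds $h(t)$ and $v(t)$ in $C^{m+2,\alpha}$
near $x$ for $-1\leq t<0$. The points $\Psi_t(x)$ cover $\{r\geq3R\}$, and
$\sqrt{-t}$ is comparable to $R/r$ at $\Psi_t(x)$. Scaling back gives
\[
 |\hn^jh|\leq CD\Bigl(\frac Rr\Bigr)^j,\qquad
 |\hn^jv|\leq CD\Bigl(\frac Rr\Bigr)^{j-2}\qquad(j\leq m+2),
\]
together with the corresponding H\"older bounds. This costs at most $R^{m+3}$
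in the norm of $\mathscr X$, and \eqref{eq:cone-linear} follows.
\end{proof}

\subsection{The nonlinear problem and the asymptotic cone}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Fix $m\geq1$. We construct an end whose link is arbitrarily close to
$g_\Sigma$ in $C^{m+1}$. Since $m$ is arbitrary, this proves the theorem.
The exponent in \eqref{eq:cone-linear} does not depend on $J$, and we choose
$J=2m+7$.

\medskip
\noindent Step 1. Let $\mathcal S:\mathscr Y\to\mathscr X$ be the solution
operator of Proposition~\ref{prop:cone-linear}. By \eqref{eq:expansion}, a
fixed point of
\begin{equation}\label{eq:fixed-point}
 (h,v)\longmapsto-\mathcal S\bigl(\cG(0,0)+(Q_1,Q_2),\ Q_3\bigr)
\end{equation}
satisfies $\cG(h,v)=0$ in $\Omega_R$ and $\xi=0$ on $\partial\Omega_R$.
Lemma~\ref{lem:formal} gives
$\|(\cG(0,0),0)\|_{\mathscr Y}\leq CR^{-2J}$.

We have $\Rm_{\hg}=O_\infty(r^{-2})$ and $\hn^2\hf=O_\infty(1)$. Hence the
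formulas of Lemma~\ref{lem:linearization} show that $Q=(Q_1,Q_2,Q_3)$
satisfies
\[
 \|Q(U)-Q(U')\|_{\mathscr Y}
 \leq C\bigl(\|U\|_{\mathscr X}+\|U'\|_{\mathscr X}\bigr)\|U-U'\|_{\mathscr X}
\]
for small $U$ and $U'$, with $C$ independent of $R$. On the ball of radius
$C'R^{2m+6-2J}$ in $\mathscr X$, the map \eqref{eq:fixed-point} therefore has
Lipschitz constant $O(R^{4m+12-2J})=O(R^{-2})$. If $C'$ and then $R$ are
large, it is a contraction of this ball. Its fixed point satisfies
\begin{equation}\label{eq:small}
 \|(h,v)\|_{\mathscr X}\leq CR^{-2m-8}.
\end{equation}
It is smooth in the interior by elliptic regularity. By uniqueness, it is
invariant under the isometries of $g_\Sigma$.

\medskip
\noindent Step 2. We show that $\xi=0$. Lemma~\ref{lem:Bianchi} gives
$P_g\xi=0$. Since $\Ric_g+\frac12\mathcal L_Vg=\frac12g$, this implies
\[
 \frac12(\Delta_g-V)|\xi|_g^2=|\nabla\xi|_g^2-\frac12|\xi|_g^2.
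\]
Consequently, $(\Delta_g-V+\frac12)|\xi|_g\geq0$ wherever $\xi\neq0$. For
large $R$,
\[
 \Bigl(\Delta_g-V+\frac12\Bigr)r^2=g^{ij}\hn_i\hn_jr^2-\frac12r^2<0.
\]
Thus $r^{-2}|\xi|_g$ has no positive interior maximum. It vanishes on the
boundary, and it tends to zero at infinity because $|\xi|_g=O(r)$. Hence
$\xi=0$, and $(g,f)$ is a Ricci shrinker.

\medskip
\noindent Step 3. We identify the cone. On each compact subset of
$(0,\infty)\times\Sigma$, the pairs $(g(t),f(t))$ are defined for $t$ close to
zero and are uniformly bounded in $C^{m+2,\alpha}$. They solve
\eqref{eq:flow}, and the reference metrics $\hg(t)$ are smooth up to $t=0$.
Repeated application of Lemma~\ref{lem:parabolic} bounds all their spatial
derivatives, and the equations then bound the time derivatives. Therefore
\[
 (g(t),f(t))\longrightarrow(g_\infty,f_\infty)
 \qquad\text{in }C^\infty_{\mathrm{loc}}\text{ as }t\uparrow0.
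\]
The limits satisfy $\mathcal L_Xg_\infty=g_\infty$ and $Xf_\infty=f_\infty$.
By \eqref{eq:small}, on $[1,2]\times\Sigma$,
\begin{equation}\label{eq:limit-close}
 \|g_\infty-g_C\|_{C^{m+2}}+\Bigl\|f_\infty-\frac{r^2}4\Bigr\|_{C^{m+2}}
 \leq CR^{-2m-8}.
\end{equation}
Since $\xi=0$, we have $\nabla^{g(t)}f(t)=\Psi_t^*V=X-(-t)W(t)$. Passing to the
limit gives
\[
 \nabla^{g_\infty}f_\infty=X.
\]

Set $\varrho=2\sqrt{f_\infty}$. Then
\[
 |\nabla\varrho|^2_{g_\infty}=\frac{Xf_\infty}{f_\infty}=1,\qquad
 X=\frac\varrho2\nabla^{g_\infty}\varrho.
\]
In the coordinates $(\varrho,\theta)$, the vector field $\partial_\varrho$ is
therefore the unit normal to the level sets of $\varrho$. Homogeneity gives
\[
 g_\infty=\dd\varrho^2+\varrho^2g'
\]
for a smooth metric $g'$ on $\Sigma$. The dilations in $\varrho$ and in $r$
are the same maps, so $(g,f)$ is asymptotically conical with link $g'$.

Finally, $g'$ is the restriction of $\varrho^{-2}(g_\infty-\dd\varrho^2)$ to
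$\{r=1\}$. By \eqref{eq:limit-close},
$\|g'-g_\Sigma\|_{C^{m+1}}\leq CR^{-2m-8}$. Letting $R\to\infty$ completes the
proof.
\end{proof}

\begin{Remark}\label{rmk:analytic}
The cone of a shrinker end is, near infinity, the final time slice of a smooth
Ricci flow; see \cite[\S\,2]{KW15}. It is therefore real analytic, by
Kotschwar's local version of Bando's theorem \cite{Kot13}. Thus not every
smooth metric is the link of a shrinker end. Theorem~\ref{thm:cone} shows that
every smooth metric is a limit of such links.
\end{Remark}

\end{document}
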